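\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\renewcommand{\P}{{\mathbb P}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\rt}{o}
\newcommand{\nx}{\iota}
\newcommand{\trans}{\mathcal{E}}
\newcommand{\res}{\mathcal{R}}
\newcommand{\df}{\textbf}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}

\newcounter{mycount}
\newenvironment{mylist}{\begin{list}{{\rm (\roman{mycount})}}%
{\usecounter{mycount}\itemsep 0pt}}{\end{list}}

\title{Rotor walks on trees, one ray at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Send $n$ rotor walks in turn from the root of an infinite tree, stopping
each one if it comes back. Angel and Holroyd proved that the fraction that
never come back converges to the escape probability of simple random walk,
if all but finitely many rotors make their first move away from the root.
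We give a short proof, which counts edge crossings along a single ray
chosen by the pigeonhole principle. The only outside input is the standard
theory of electrical networks. The argument yields explicit bounds for
every $n$. It also reproves the phase transition for i.i.d.\ rotors on a
regular tree, with a logarithmic error term.
\end{abstract}

\maketitle

\section{Introduction}

In a \df{rotor walk}, each vertex of a graph sends the walker to its
neighbours in a repeating cycle, instead of at random. How often such a
walker escapes to infinity depends on where the cycles begin. Angel and
Holroyd \cite{ah} showed that on a tree, under a simple condition on the
beginnings, it escapes exactly as often as a random walker. The purpose of
this article is to give a simpler proof of their theorem.

We keep the notation of \cite{ah}. Let $T$ be an infinite, locally finite
tree, whose \df{root} $\rt$ has a single neighbour $\nx$. The \df{level}
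$|v|$ of a vertex is its distance from $\rt$. Each $v\neq\rt$ has a
\df{parent} $v^{(0)}$ and \df{children} $v^{(1)},\ldots,v^{(b(v))}$, and
carries a \df{rotor}, which initially points to $v^{(r(v))}$. Here
$r(v)\in\{0,\ldots,b(v)\}$, and $r$ is called the \df{rotor configuration}.
A particle at $v$ advances the rotor by one place, modulo $b(v)+1$, and
then follows it. Thus the first exit from $v$ leads to the parent precisely
when $r(v)=b(v)$.

A particle released from $\rt$ steps to $\nx$, and walks until it is back
at $\rt$. If this never happens, we say that it \df{escapes}. Even then it
visits each vertex only finitely often, since infinitely many visits to a
vertex force infinitely many to each neighbour, and so on up to $\rt$.
Every particle therefore leaves the rotors in definite positions, from
which the next particle starts. Let $E_n=E_n(T,r)$ count the escapes among
the first $n$ particles, and let $\trans$ be the probability that simple
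random walk from $\rt$ never returns there.

\begin{thm}[Limiting density; Angel and Holroyd]\label{main}
If the set of vertices $v$ with $r(v)=b(v)$ is finite, then
$E_n/n\to\trans$ as $n\to\infty$.
\end{thm}

This is \cite[Theorem 3]{ah}. We obtain it by trapping $E_n$ between the
predictions of two electrical networks. Regard the edges of $T$ as unit
resistors, so that the effective resistance from $\rt$ to infinity is
$1/\trans$. For $h\geq1$, let $\res_h^-$ be the effective resistance from
$\rt$ to level $h$. Let $\res_h^+$ be the effective resistance from $\rt$
to infinity after the resistance of the edge $\{v^{(0)},v\}$ is doubled for
every $v$ with $|v|\geq h$. As we will see, both tend to $1/\trans$ as
$h\to\infty$.

\begin{thm}[Resistance bounds]\label{bounds}
Let $n,h\geq1$.
\begin{mylist}
\item For every rotor configuration, $E_n\leq (n+h)/\res_h^-$.
\item If $r(v)<b(v)$ whenever $|v|\geq h$, then $E_n\geq (n-h)/\res_h^+$.
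\end{mylist}
\end{thm}

The idea is as follows. Along any ray from the root, the number of
particles entering a vertex drops at each step by the number that escape
through that edge, up to an error of $1$. The escapes form a flow, so there
is a ray on which they never exceed their share according to the electrical
current. On this ray the drops must add up to $n$, which forces $E_n$ to be
large. The errors are the only difficulty. Beyond level $h$, an edge that
is used at all carries at least one escape, so its error costs no more than
doubling its resistance.

The same count handles random rotors. For $b\geq2$, let $\TT_b$ be the tree
with $b(v)=b$ for all $v\neq\rt$, for which $\trans=(b-1)/b$. The next
result is \cite[Theorem 6]{ah}, with the error term in (i) improved from
$o(n)$ to $O(\log n)$.

\begin{thm}[Phase transition]\label{phase}
Let $R$ be a rotor configuration on $\TT_b$ whose values are i.i.d.\ and
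not almost surely constant. The following hold almost surely.
\begin{mylist}
\item If $\E R(\nx)<b-1$, then $E_n(\TT_b,R)=\trans n+O(\log n)$.
\item If $\E R(\nx)\geq b-1$, then no particle escapes.
\end{mylist}
\end{thm}

\subsection*{Further Remarks}

The model goes back to \cite{pddk}, and escapes on regular trees were
studied by Landau and Levine \cite{ll}. The inequality
$\limsup E_n/n\leq\trans$ is due to Schramm, and holds on every locally
finite graph; see \cite[Theorem 10]{hp}. Theorem \ref{bounds}(i) gives it
for trees, so we do not need to quote it.

The substance of Theorem \ref{main} is the lower bound. In \cite{ah}, a
recursion for escape sequences (the explosion formula) is used to remove
the exceptional rotors, and to relate the lower densities of escapes in
neighbouring subtrees. A separate induction gives $E_n\geq\trans n/2$. The
lower densities are then assembled into a subharmonic function, whose
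boundary values are examined using martingale convergence and harmonic
measure on the ends of the tree. We know of no other earlier proof. Ours
needs none of these steps, but it has a clear ancestor in the bound
$\trans n/2$ of \cite[Lemma 26]{ah}, which is essentially the case $h=1$ of
Theorem~\ref{bounds}(ii). What we add is that, by following one ray, the
factor $2$ can be confined to the edges beyond level $h$, where it costs
almost nothing.

Our ingredients are familiar. That the numbers of crossings obey Ohm's law
up to a bounded error was used by Levine and Peres
\cite[Lemma 5.1]{levine-peres}, and was applied to escapes from
$\mathbb Z^d$ by Florescu, Ganguly, Levine and Peres \cite{fglp}. The
latter also exploit the fact that a particle reaching untouched rotors may
be carried straight to infinity. Bounding resistance by sums along paths is
in the spirit of extremal length \cite{duffin} and of capacity on trees
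\cite{lyons}. Live paths and the associated branching process, which appear
in Section \ref{s:random}, come from \cite{ah}; see \cite{bp} for their use
on other graphs.

Chan \cite{chan} showed that every transient graph has some rotor
configuration attaining Schramm's bound. His rotors are chosen to minimize
a weight defined from the Green function, whereas Theorem \ref{main} allows
each rotor any position but one. The phase transition was extended to
periodic trees in \cite{hs} and to Galton--Watson trees in \cite{hms}. The
supercritical proofs in \cite{ah,hms} first obtain a positive density of
escapes, using the Abelian property and large deviations, and then improve
it by iteration. We reach the correct density in one step.

Section \ref{s:flows} recalls the facts about networks that we need.
Theorems \ref{main} and \ref{bounds} are proved in Section \ref{s:density},
and Theorem \ref{phase} in Section \ref{s:random}.

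\section{Flows and rays}
\label{s:flows}

Let $h\in\{1,2,\ldots,\infty\}$. A \df{ray} to level $h$ is a sequence
$x_1=\nx,x_2,\ldots$ with $h$ terms, each a child of the one before; thus
$|x_i|=i$. We index each edge by its endpoint farther from $\rt$. A
\df{flow} to level $h$ is a family of numbers $\alpha_v\geq0$, for
$1\leq|v|\leq h$, such that $\alpha_v$ equals the sum of $\alpha_w$ over
the children $w$ of $v$ whenever $|v|<h$. It is a \df{unit} flow if
$\alpha_\nx=1$. If no level is mentioned, then $h=\infty$.

We use two standard facts; see \cite[Chapter 2]{lp}. (On a tree, voltages
are non-increasing away from the source $\rt$, so currents are flows in the
above sense.)

\begin{itemize}
\item \emph{Ohm's law.} Give the edges resistances $\rho_v>0$, and suppose
that the effective resistance $\res$ from $\rt$ to level $h\leq\infty$ is
finite. The unit current $\varphi$ is a unit flow to level $h$, and along
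every ray to level $h$,
\begin{equation}\label{ohm}
\sum_{i}\rho_{x_i}\varphi_{x_i}\leq\res,
\qquad\text{with equality if }h<\infty.
\end{equation}
(The partial sums are drops in a voltage which is $\res$ at $\rt$, is
non-negative, and vanishes at level $h$ if $h<\infty$.)
\item \emph{Thomson's principle.} The effective resistance from $\rt$ to
infinity is the infimum of $\sum_v\rho_v\alpha_v^2$ over all unit flows
$\alpha$. When finite, it is attained by the unit current.
\end{itemize}

Also, because $\rt$ has degree $1$, the conductance $1/\res_h^-$ is the
probability that simple random walk from $\rt$ reaches level $h$ before
returning. It decreases to $\trans$ as $h\to\infty$.

\begin{lemma}[Pigeonhole ray]\label{ray}
Let $\alpha,\beta$ be flows to level $h\leq\infty$, with $\beta_\nx>0$.
There is a ray to level $h$ all of whose vertices $x$ satisfy $\beta_x>0$
and $\alpha_x/\beta_x\leq\alpha_\nx/\beta_\nx$.
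\end{lemma}

\begin{proof}
If $|v|<h$ and $\beta_v>0$, then the set $W$ of children $w$ of $v$ with
$\beta_w>0$ is non-empty, and
\[
\min_{w\in W}\frac{\alpha_w}{\beta_w}
\leq\frac{\sum_{w\in W}\alpha_w}{\sum_{w\in W}\beta_w}
\leq\frac{\alpha_v}{\beta_v}.
\]
Start from $\nx$ and always move to a minimizing child.
\end{proof}

\section{The limiting density}
\label{s:density}

In this section we prove Theorems \ref{bounds} and \ref{main}. Run $n$
particles. For $v\neq\rt$, let $n_v$ be the total number of steps from
$v^{(0)}$ to $v$, let $m_v$ be the number from $v$ to $v^{(0)}$, and put
\[
a_v:=n_v-m_v.
\]
These numbers are finite, and $n_\nx=n$.

\begin{lemma}[Crossings]\label{cross}
For every rotor configuration, $a$ is an integer-valued flow with
$a_\nx=E_n$. Along every ray $x_1,\ldots,x_j$,
\begin{equation}\label{drop}
\Bigl|\,n-n_{x_j}-\sum_{i<j}a_{x_i}\Bigr|<j.
\end{equation}
\end{lemma}

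\begin{proof}
A particle crosses the edge $v$ in alternating directions, first away from
$\rt$. So $a_v$ counts the particles that cross it and eventually stay
beyond it. In particular $a_v\geq0$ and $a_\nx=E_n$. Equating arrivals and
departures at $v$ gives $n_v+\sum_w m_w=m_v+\sum_w n_w$, where $w$ ranges
over the children of $v$. Hence $a$ is a flow.

The rotor at $v$ serves its neighbours in turn, so $|m_v-n_w|\leq1$ for
each child $w$. That is, $|n_v-n_w-a_v|\leq1$. Summing along the ray gives
\eqref{drop}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bounds}(i)]
We may assume $E_n>0$. Let $\varphi$ be the unit current to level $h$, with
unit resistances. Lemma \ref{ray}, with $\alpha=\varphi$ and $\beta=a$,
gives a ray $x_1,\ldots,x_h$ on which $E_n\varphi_{x_i}\leq a_{x_i}$. By
\eqref{ohm} and \eqref{drop},
\[
E_n\res_h^-\leq\sum_{i\leq h}a_{x_i}
\leq n_{x_h}+\sum_{i<h}a_{x_i}\leq n+h.\qedhere
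\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{bounds}(ii)]
We may assume $\res_h^+<\infty$. Let $\rho_v$ be $1$ for $|v|<h$ and $2$
for $|v|\geq h$, and let $\varphi$ be the unit current to infinity for
these resistances. Lemma \ref{ray}, now with $\alpha=a$ and
$\beta=\varphi$, gives an infinite ray on which
$a_{x_i}\leq E_n\varphi_{x_i}$. By \eqref{ohm},
\[
\sum_i\rho_{x_i}a_{x_i}\leq E_n\res_h^+<\infty.
\]
Since the terms are integers, there is a least $j\geq h$ with $a_{x_j}=0$.

Then $n_{x_j}=0$. Indeed, the first particle to enter $x_j$ would find the
rotors there and beyond untouched. By hypothesis each of them would send it
to a child, so it would never come back, and we would have $a_{x_j}\geq1$.

For $h\leq i<j$ we have $a_{x_i}\geq1$, so $a_{x_i}+1\leq2a_{x_i}$.
Therefore \eqref{drop} gives
\[
n\leq\sum_{i<j}(a_{x_i}+1)
\leq h+\sum_{i<j}\rho_{x_i}a_{x_i}
\leq h+E_n\res_h^+.\qedhere
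\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For all sufficiently large $h$, both parts of Theorem~\ref{bounds} apply,
so
\[
\frac1{\res_h^+}\leq\liminf_{n\to\infty}\frac{E_n}{n}
\leq\limsup_{n\to\infty}\frac{E_n}{n}\leq\frac1{\res_h^-}.
\]
The right side tends to $\trans$ as $h\to\infty$, which settles the case
$\trans=0$. If $\trans>0$, let $\varphi$ be the unit current to infinity
for unit resistances, so that $\sum_v\varphi_v^2=1/\trans$. Using $\varphi$
as a test flow in Thomson's principle,
\[
\res_h^+\leq\frac1\trans+\sum_{|v|\geq h}\varphi_v^2
\xrightarrow{h\to\infty}\frac1\trans.\qedhere
\]
\end{proof}

\section{Random rotors}
\label{s:random}

In this section we prove Theorem \ref{phase}. Following \cite{ah}, call the
child $v^{(k)}$ of $v$ \df{good} if $k>r(v)$. Call $v$ \df{live} if there
is an infinite sequence $v=y_0,y_1,\ldots$ in which each term is a good
child of the one before. The next lemma is contained in
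\cite[Section 2]{ah}; we prove it by counting crossings.

\begin{lemma}[Live vertices]\label{live}
Fix any tree, any rotor configuration, and $n\geq1$.
\begin{mylist}
\item If $v$ is live and $a_v=0$, then $n_v=0$.
\item If $E_n>0$, then some vertex is live.
\end{mylist}
\end{lemma}

\begin{proof}
In each cycle, the rotor at $u$ serves first the good children, then the
parent, and then the other children. So a child $w$ of $u$ has
$n_w\geq m_u$ if it is good, and $n_w\leq m_u$ if it is not.

For (i), let $v=y_0,y_1,\ldots$ be as in the definition. Since $a$ is a
flow, it vanishes at every $y_i$, so $n_{y_{i+1}}\geq m_{y_i}=n_{y_i}$. If
$n_v>0$, it follows that all the $y_i$ are visited. But $a_v=0$ means that
each of the finitely many excursions beyond the edge $v$ ends in finite
time, a contradiction.

For (ii), choose an infinite ray on which $a_{x_i}\geq1$. Then
$n_{x_{i+1}}\leq m_{x_i}+1\leq n_{x_i}$, and the first inequality is strict
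unless $x_{i+1}$ is good. A non-increasing sequence of non-negative
integers is eventually constant, so $x_i$ is live for large $i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{phase}]
The vertices reached from a given $v\neq\rt$ through successive good
children form a Galton--Watson tree, whose offspring number is distributed
as $b-R(\nx)$ and is not constant. Hence the probability $p$ that $v$ is
live is positive if and only if $\E R(\nx)<b-1$. Part (ii) now follows from
Lemma \ref{live}(ii).

Suppose $p>0$. A vertex at level $h$ has $b^h$ descendants at level $2h$,
and these are live independently. Since $\sum_h b^{h-1}(1-p)^{b^h}<\infty$,
the Borel--Cantelli lemma shows that almost surely, for all large $h$,
every vertex at level $h$ has a live descendant at level $2h$.

Let $n$ be large and take $h=\lfloor\log_b n\rfloor+2$, so that
$b^{h-1}>n\geq E_n$. Always moving to a child with the least value of $a$
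gives a ray $x_1,\ldots,x_h$ with $a_{x_i}\leq E_n b^{1-i}$. In particular
$a_{x_h}=0$. Extend the ray to a live vertex $x_{2h}$. The flow $a$
vanishes on the extension, so $n_{x_{2h}}=0$ by Lemma \ref{live}(i). By
\eqref{drop},
\[
n\leq 2h+E_n\sum_{i\geq1}b^{1-i}=2h+E_n/\trans.
\]
In the other direction, $\res_h^-=\sum_{i=1}^h b^{1-i}=(1-b^{-h})/\trans$
and $E_nb^{-h}<1$, so we may apply Theorem \ref{bounds}(i) to conclude that
\[
\trans(n-2h)\leq E_n\leq\trans(n+h)+1.\qedhere
\]
\end{proof}

\section*{Open Problems}

\begin{mylist}
\item By \cite[Theorem 4]{ah}, the excess $E_n-\trans n$ can be larger than
any prescribed $o(n)$ function. Under the hypothesis of Theorem \ref{main},
can the same be true of the deficit $\trans n-E_n$?
\item For which distributions of the rotors is $\log n$ the true order of
the error in Theorem \ref{phase}(i)?
\end{mylist}

\begin{thebibliography}{99}

\bibitem{ah}
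O.~Angel and A.~E. Holroyd.
Rotor walks on general trees.
\emph{SIAM J. Discrete Math.}, 25(1):423--446, 2011. arXiv:1009.4802.

\bibitem{bp}
A.~Bou-Rabee and Y.~Peres.
Eulerian walkers on $\mathbb Z^2$ have range exponent $2/3$.
arXiv:2608.23545, 2026.

\bibitem{chan}
S.~H. Chan.
A rotor configuration with maximum escape rate.
\emph{Electron. Commun. Probab.}, 25, no.~19, 2020.

\bibitem{duffin}
R.~J. Duffin.
The extremal length of a network.
\emph{J. Math. Anal. Appl.}, 5:200--215, 1962.

\bibitem{fglp}
L.~Florescu, S.~Ganguly, L.~Levine, and Y.~Peres.
Escape rates for rotor walks in $\mathbb Z^d$.
\emph{SIAM J. Discrete Math.}, 28(1):323--334, 2014.

\bibitem{hp}
A.~E. Holroyd and J.~Propp.
Rotor walks and Markov chains.
In \emph{Algorithmic Probability and Combinatorics}, volume 520 of
\emph{Contemp. Math.}, pages 105--126. Amer. Math. Soc., 2010.

\bibitem{hms}
W.~Huss, S.~M\"uller, and E.~Sava-Huss.
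Rotor-routing on Galton--Watson trees.
\emph{Electron. Commun. Probab.}, 20, 2015. arXiv:1412.5330.

\bibitem{hs}
W.~Huss and E.~Sava.
Transience and recurrence of rotor-router walks on directed covers of
graphs.
\emph{Electron. Commun. Probab.}, 17, no.~41, 2012.
Erratum: 19, no.~71, 2014.

\bibitem{ll}
I.~Landau and L.~Levine.
The rotor-router model on regular trees.
\emph{J. Combin. Theory Ser. A}, 116(2):421--433, 2009.

\bibitem{levine-peres}
L.~Levine and Y.~Peres.
Strong spherical asymptotics for rotor-router aggregation and the divisible
sandpile.
\emph{Potential Anal.}, 30(1):1--27, 2009.

\bibitem{lyons}
R.~Lyons.
Random walks, capacity and percolation on trees.
\emph{Ann. Probab.}, 20(4):2043--2088, 1992.

\bibitem{lp}
R.~Lyons and Y.~Peres.
\emph{Probability on Trees and Networks}.
Cambridge University Press, 2016.

\bibitem{pddk}
V.~B. Priezzhev, D.~Dhar, A.~Dhar, and S.~Krishnamurthy.
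Eulerian walkers as a model of self-organized criticality.
\emph{Phys. Rev. Lett.}, 77:5079--5082, 1996.

\end{thebibliography}

\end{document}
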